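\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SLZ}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\Av}{\mathbb{E}\,}
\newcommand{\saw}[1]{(\!(#1)\!)_{\ell}}
\allowdisplaybreaks

\begin{document}

\title{Light primaries in $\mathcal{N}=2$ elliptic genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2008 Gaberdiel, Gukov, Keller, Moore and Ooguri proved that the elliptic genus of pure $\mathcal N=2$ supergravity on $AdS_3$ does not exist for large central charge $c$, assuming that $6\mid c$ and that all $U(1)$ charges are integers. They posed the problem of removing these assumptions, and they left open whether a quantum correction to the black hole threshold could save the theory. We prove non-existence for every large rational $c$, uniformly in the denominator of the charges, at the one-loop threshold. More precisely, the elliptic genus must contain at least $c^{1-\varepsilon}$ light primaries, where a short multiplet is weighted by its Ramond charge. The exponent $1$ is best possible. For each prime $p\ge5$ we construct an elliptic genus with $c=3p+3$ whose only light primaries are the vacuum, one marginal chiral primary and its conjugate, and states within $O(1/c)$ of the threshold.
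\end{abstract}

\maketitle

\section{Introduction}

The elliptic genus of an $\mathcal N=(2,2)$ superconformal field theory with central charge $c=6m$ and integral $U(1)$ charges is a weak Jacobi form of weight $0$ and index $m$ \cite{KYY}. The simplest example is half the elliptic genus of a K3 surface,
$$
\phi_{0,1}(\tau,z)=y+10+y^{-1}+O(q).
$$
Here $e(x)=\exp(2\pi ix)$, $q^n=e(n\tau)$ and $y^r=e(rz)$.

In 2007, Witten \cite{Wi} proposed that pure gravity on $AdS_3$ is dual to a conformal field theory with no primaries, other than the vacuum, below the black hole threshold. Gaberdiel, Gukov, Keller, Moore and Ooguri \cite{GGKMO} studied the $\mathcal N=2$ analogue. They called an elliptic genus \emph{extremal} if its terms $q^ny^r$ with $4mn<r^2$ all come from the vacuum and its images under spectral flow.

\begin{theorem}[Gaberdiel, Gukov, Keller, Moore and Ooguri {\cite[\S5]{GGKMO}}]\label{thm:G}
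Suppose that $c\equiv0\pmod 6$ and that the $U(1)$ charges are integers. Then an extremal elliptic genus exists for only finitely many $c$.
\end{theorem}

They found solutions for nine values of $c$, the largest being $78$. The space of obstructions was studied by Manschot \cite{Ma}, and an extremal chiral theory with $c=24$ was constructed in \cite{BDFK}.

Two problems were left open in \cite[\S1]{GGKMO}. The first is to relax the assumptions on $c$ and on the charges. Fractional charges do occur in $\mathcal N=(2,2)$ holography \cite{DEG}. The second is that the threshold $4mn=r^2$ is classical, and a quantum correction might lower it enough for pure supergravity to exist. In terms of the weight $h$ and charge $Q$ of a Neveu--Schwarz primary, the one-loop threshold is
\begin{equation}\label{eq:thr}
h=\frac{c-3}{24}+\frac{3Q^2}{2(c-3)}.
\end{equation}
In addition there are BPS black holes, whose Ramond charges lie in $[-\frac12,\frac12]$. See \cite{SW} and \cite[\S4]{BHIT}. We solve the first problem, and we do so at the threshold \eqref{eq:thr}.

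We need some notation. Let $c=6m>3$ be rational and put $M=m-\frac12$. Let $\eta$ be the Dedekind eta-function, and define
\begin{align*}
\vartheta(z)=\vartheta(\tau,z)&:=q^{1/8}(y^{-1/2}-y^{1/2})\prod_{n\ge1}(1-q^n)(1-yq^n)(1-y^{-1}q^n),\\
(f|[k,l])(\tau,z)&:=e\big(M(k^2\tau+2kz+kl)\big)\,f(\tau,z+k\tau+l).
\end{align*}
The operators $[k,0]$, $k\in\Z$, are the spectral flows. Up to sign, the Ramond supercharacters of the irreducible unitary $\mathcal N=2$ modules are $\vartheta/\eta^3$ times the following functions \cite{BFK}, \cite[\S2]{EH}:
\begin{align*}
&\text{vacuum:}&&X_k:=\frac{y^{-M}(1-q)}{(1-y)(1-q/y)}\,\Big|[-k,0],&&k\in\Z,\\
&\text{short:}&&S_{k,r}:=\frac{y^r}{y^{-1/2}-y^{1/2}}\,\Big|[-k,0],&&k\in\Z,\ |r|<m,\\
&\text{long:}&&q^ny^r,&&n+rk+Mk^2>0\text{ for all }k\in\Z.
\end{align*}
Our proofs use only the following definition.

\begin{definition}
Let $\kappa$ be a positive integer. An \emph{elliptic genus} of central charge $c$ and period $\kappa$ is a holomorphic function $\phi$ on $\mathfrak h\times\mathbb C$ which transforms under $\SLZ$ with weight $0$ and index $m$, satisfies $\phi(\tau,z+\kappa)=\pm\phi(\tau,z)$, and has an expansion
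\begin{equation}\label{eq:dec}
\psi:=\frac{\eta^3}{\vartheta}\,\phi=\sum_k v_kX_k+\sum_{k,r}s_{k,r}S_{k,r}+\sum_{n,r}g_{n,r}\,q^ny^r
\end{equation}
into vacuum, short and long terms with real coefficients. We require that \eqref{eq:dec} converge absolutely and locally uniformly for $z\notin\Z+\tau\Z$, and that each term be invariant under $\tau\mapsto\tau+1$ and $z\mapsto z+2\kappa$.
\end{definition}

A long term is \emph{light} if $4Mn<r^2$, which means that its primary lies strictly below \eqref{eq:thr}. A short term is \emph{light} if $|r|>\frac12$. We count the light terms modulo spectral flow by $\kappa$:
$$
W(\phi):=\sum_{0\le k<\kappa}\ \sum_{|r|>1/2}|r\,s_{k,r}|+\sum_{\substack{4Mn<r^2\\0\le r<2M\kappa}}|g_{n,r}|.
$$
If $v_0\neq0$, then charge conjugation and periodicity force $X_k$ to occur for all $k\equiv0,-1\pmod\kappa$. We say that $\phi$ has the \emph{standard vacuum} if $v_0\ne0$ and no other $X_k$ occurs. For $\kappa=1$ this is the vacuum term of \cite[Eq.~(3.12)]{GGKMO}. We call $\phi$ \emph{pure} if it has the standard vacuum and $W(\phi)=0$. We shall see in Section \ref{sec:prelim} that extremal elliptic genera are pure. Our main result is

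\begin{theorem}\label{thm:main}
For each $\varepsilon>0$ there are $\delta>0$ and $c_0$ with the following property. Let $\phi$ be an elliptic genus of central charge $c>c_0$ and period $\kappa$, with $v_0\ne0$. Suppose that either
\begin{enumerate}
\item[(i)] $\phi$ has the standard vacuum, or
\item[(ii)] $\kappa\le c^{\delta}$.
\end{enumerate}
Then
$$
W(\phi)\ge c^{1-\varepsilon}\max_k|v_k|.
$$
\end{theorem}

\begin{cor}\label{cor:pure}
The central charge of a pure elliptic genus, of any period, is bounded by an absolute constant.
\end{cor}

\begin{remark}
The proof of Theorem \ref{thm:G} specializes the elliptic genus at a few torsion points of small order. We also specialize at torsion points, but their order grows with $c$ and $\kappa$, and we pair $\psi$ with the Kronecker function. This makes the states on or above the threshold \eqref{eq:thr} drop out.
\end{remark}

The exponent in Theorem \ref{thm:main} cannot be improved.

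\begin{theorem}\label{thm:ex}
Let $p\ge5$ be prime, $m=\frac12(p+1)$ and $\psi_1=\eta^3\phi_{0,1}/\vartheta$. Then
\begin{equation}\label{eq:phip}
\phi:=\frac{\vartheta(z)}{\eta^3}\bigg(\psi_1(p\tau,pz)+\frac1p\sum_{j=0}^{p-1}\psi_1\Big(\frac{\tau+j}p,z\Big)\bigg)
+12\,\frac{\vartheta((m-1)z)\,\vartheta(2mz)}{\vartheta(mz)\,\vartheta(pz)}
\end{equation}
is a weak Jacobi form of weight $0$ and index $m$ with integer coefficients, and
\begin{equation}\label{eq:row}
\phi=y^m-y^{m-1}+y+22+y^{-1}-y^{1-m}+y^{-m}+O(q).
\end{equation}
It is an elliptic genus of period $1$ with $v_0=1$ and with no light long terms. In particular $W(\phi)=c/3$.
\end{theorem}

\begin{remark}
The terms $y^{\pm(m-1)}$ come from a chiral primary with $(h,Q)=(\frac12,1)$ and its conjugate. These are the quantum numbers of a modulus. The terms $y^{\pm1}$ come from primaries only $3/(8(c-3))$ below \eqref{eq:thr}. So the elliptic genus excludes pure supergravity, but up to an error $O(1/c)$ in the threshold it does not exclude supergravity with a modulus.
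\end{remark}

Thus we strengthen Theorem \ref{thm:G} in three ways.
\begin{enumerate}
\item[(i)] The central charge may be any rational number, and the charges may have any denominator.
\item[(ii)] The threshold is lowered to \eqref{eq:thr}, with no restriction on the states at the threshold or on the BPS black holes.
\item[(iii)] We determine the exponent of growth of the least possible value of $W(\phi)$.
\end{enumerate}

In Section \ref{sec:prelim} we find the polar terms of $\psi$. In Section \ref{sec:rel} we derive a relation between divisor sums and Dedekind sums. In Section \ref{sec:main} we use it to prove Theorem \ref{thm:main}, first for small and then for large periods. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}. In Section \ref{sec:end} we say what remains open.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:main}, $\phi$ is an elliptic genus with $v_0\neq0$, and
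$$
W=W(\phi),\qquad P=2\kappa,\qquad b=MP,\qquad t=MP^2.
$$
The function $\psi$ has weight $1$ and index $M$ on $\SLZ$. In particular it is odd in $z$. Recall that $\gamma\in\SLZ$ carries $\psi|[k,l]$ to $\psi|[(k,l)\gamma]$.

\begin{lemma}\label{lem:sym}
The numbers $b$ and $t$ are integers, and for $k,l\in\Z$ the function $\psi|[k,l]$ depends only on $(k,l)$ modulo $P$. Moreover
$$
v_{k+P}=v_k,\qquad v_{k+\kappa}=\pm v_k,\qquad v_{-1-k}=-v_k,
$$
and $Mk(k+1)\in\Z$ whenever $v_k\ne0$.
\end{lemma}

\begin{proof}
The function $X_k$ is $q^{Mk(k+1)}y^{-M(2k+1)}$ times a rational function of $q$ and $y$. This gives $b\in\Z$ and the last assertion. From $\psi|[0,\kappa]=\pm\psi$ and modularity we get $\psi|[\kappa,0]=\pm\psi$. Hence $[P,0]$ and $[0,P]$ fix $\psi$. The periodicity of $\psi|[k,l]$ follows, since the cocycle factors are powers of $e(MP)=1$.

For real $z\notin\Z$ we have
\begin{equation}\label{eq:lim}
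\lim_{\tau\to i\infty}\psi|[k,0]=\frac{v_ky^{-m}-v_{k-1}y^m+\sum_rs_{k,r}y^r}{y^{-1/2}-y^{1/2}}.
\end{equation}
So the coefficients in \eqref{eq:dec} are unique, and they inherit the symmetries of $\psi$. It remains to note that $X_k|[\kappa,0]=X_{k-\kappa}$ and $X_k(\tau,-z)=X_{-1-k}(\tau,z)$.
\end{proof}

For real $x\notin\Z$ we expand $\psi$ as a Fourier series on $\Im z=x\Im\tau$. We call $n+rx+Mx^2$ the \emph{exponent} of $q^ny^r$ at $x$, and we call the term \emph{polar at $x$} if this is negative.

\begin{lemma}\label{lem:polar}
Let $x=k+\xi$ with $k\in\Z$ and $0<\xi<1$. The polar part of $\psi$ at $x$ is the sum of the following.
\begin{enumerate}
\item[(i)] Vacuum terms, each with coefficient $v_k$, having the exponents
\begin{align*}
&-\xi\,(M(1-\xi)-j)&&(0\le j<M(1-\xi)),\\
&-(1-\xi)(M\xi-j)&&(1\le j<M\xi).
\end{align*}
\item[(ii)] Extra terms, taken from a collection which does not depend on $x$. Modulo flow by $P$, the absolute values of the coefficients in this collection sum to at most $4W$. Each extra term is polar only within one interval $(k',k'+1)$, and its exponent is always at least $-M/4$.
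\end{enumerate}
\end{lemma}

\begin{proof}
For $0<x<1$ we have
$$
X_0=\sum_{j\ge0}y^{j-M}+\sum_{j\ge1}q^jy^{-j-M},
$$
which gives (i). For $x<0$ the least exponent of $X_0$ is at least $Mx^2-(M+1)x>0$, and the case $x>1$ is symmetric. If $|r|\le\frac12$, then every exponent of $S_{0,r}$ is at least $Mx^2$.

Since $S_{0,r}-S_{0,r-1}=-y^{r-1/2}$, a light $S_{0,r}$ is the sum of an $S_{0,r'}$ with $|r'|\le\frac12$ and at most $2|r|$ monomials $\pm y^\rho$, where $0<|\rho|<M$ and $\rho$ has the sign of $r$. The same holds after spectral flow. We take these monomials and the light long terms as the extra terms. The exponent of each is a quadratic polynomial in $x$, with leading coefficient $M$, which is nonnegative on $\Z$. This gives (ii).
\end{proof}

\begin{remark}
Let $B(x):=\frac12(x-\lfloor x\rfloor-\frac12)^2$. For $x\notin\Z$ and real $z$, the product formula gives
\begin{equation}\label{eq:ordtheta}
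|q^{x^2/2}\,\vartheta(x\tau+z)|\sim|q|^{B(x)}\qquad(\Im\tau\to\infty).
\end{equation}
Suppose that $\phi$ is extremal, that is, it has the standard vacuum and differs from its vacuum part only in terms with $4mn\ge r^2$. By \eqref{eq:lim}, $s_{k,r}=0$ for $r\ne0$. Since $B(x)\le\frac18$, the function $\psi-\sum v_kX_k$ has no polar term at any $x$, so there are no light long terms. Thus $\phi$ is pure.
\end{remark}

Let $\psi_0(z)$ be the function \eqref{eq:lim} for $k=0$.

\begin{lemma}\label{lem:row}
There are real numbers $A_g$, indexed by the positive divisors of $P$, such that
$$
\psi_0(z)=i\sum_{g\mid P}A_g\cot\frac{\pi z}g+v_0\sum_{0\le j<M}(y^{j-M}-y^{M-j})+\sum_{\rho\in\frac1P\Z}a_\rho y^\rho,
$$
where $\sum|a_\rho|\le2W$.
\end{lemma}

\begin{proof}
By \eqref{eq:dec}, the residue of $\psi|[k,l]$ at $z=0$ does not depend on $\tau$. So it is an $\SLZ$-invariant function of $(k,l)$ modulo $P$. Hence the residue of $\psi_0$ at $l\in\Z$ depends only on $\gcd(l,P)$, and we may choose the $A_g$ so that the cotangents have the same poles and residues as $\psi_0$. The $A_g$ are real because $\psi_0$ is purely imaginary on the real line.

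Let $a_\rho y^\rho$ be the monomials split off from the light $S_{0,r}$ in the last proof. The difference of the two sides is then entire, periodic, odd, and bounded as $\Im z\to\pm\infty$. So it is zero.
\end{proof}

Finally we need the Kronecker function
$$
K(\tau,z_1,z_2):=\frac{\eta^3\,\vartheta(z_1+z_2)}{\vartheta(z_1)\,\vartheta(z_2)}.
$$
It is a meromorphic Jacobi form of weight $1$ whose index is the quadratic form $z_1z_2$. If $x_i=\Im z_i/\Im\tau\notin\Z$, then
\begin{equation}\label{eq:kron}
K=\sum_{(n_2+x_1)(n_1+x_2)>0}\sgn(n_2+x_1)\,q^{n_1n_2}\,e(n_1z_1+n_2z_2).
\end{equation}
See \cite[\S3]{Za} for $0<x_i<1$. The general case follows from the elliptic transformation law. For real $z_i\notin\Z$, the function $K$ tends to $\frac i2(\cot\pi z_1+\cot\pi z_2)$ as $\tau\to i\infty$.

\section{A relation at torsion points}\label{sec:rel}

Let $M\ge1$, and let $\ell>1$ be an integer prime to $t$. We read rational numbers with denominator prime to $\ell$ as residues modulo $\ell$. Write $\saw{x}=x'/\ell-\frac12$ if $x\equiv x'\pmod\ell$ with $0<x'<\ell$, and $\saw{x}=0$ if $x\equiv0$. Let $s(h,\ell)$ be the Dedekind sum. We use the classical formulas \cite{RG}
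\begin{equation}\label{eq:cot}
\begin{split}
\sum_{\nu=1}^{\ell-1}\cot\frac{\pi\nu}\ell\cot\frac{\pi h\nu}\ell&=4\ell\,s(h,\ell)\qquad(\gcd(h,\ell)=1),\\
\sum_{\nu=1}^{\ell-1}e\Big(\frac{h\nu}\ell\Big)\cot\frac{\pi\nu}\ell&=-2i\ell\,\saw{h}.
\end{split}
\end{equation}

For $a\in\Z$ define $\omega(a):=v_k$, where $k\ell\equiv-a\pmod P$. By Lemma \ref{lem:sym},
\begin{equation}\label{eq:omega}
\omega(\ell-a)=-\omega(a),\qquad\text{and}\qquad Ma(\ell-a)\in\Z\quad\text{if }\omega(a)\ne0.
\end{equation}
We also define
\begin{align*}
N_{a,j}&:=a\big(M(\ell-a)-|j|\ell\big),\\
\Delta(N;u)&:=\sum_{\substack{U\in\Z,\ U\mid N\\U\equiv u\ (\mathrm{mod}\ \ell)}}\sgn U,\\
R(u)&:=2\sum_{g\mid P}A_g\,s(gu,\ell)+2v_0\sum_{0\le j<M}\saw{(M-j)/u}.
\end{align*}
To bound the extra terms we need

\begin{theorem}[Lenstra \cite{Le}]\label{thm:len}
Let $n$ and $s$ be positive integers with $s>n^{1/3}$. Then $n$ has at most $11$ positive divisors in any reduced residue class modulo $s$.
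\end{theorem}

The main result of this section is

\begin{theorem}\label{thm:rel}
Suppose that $\gcd(a,\ell)=1$ whenever $0<a<\ell$ and $\omega(a)\ne0$. Let $uu^*\equiv-M\pmod\ell$. Then for every $\varepsilon>0$,
\begin{multline}\label{eq:rel}
\sum_{a=1}^{\ell-1}\omega(a)\sum_{|j|<M(1-a/\ell)}\Delta(N_{a,j};au)\\
=R(u)+R(u^*)+O_\varepsilon\big(W(1+\ell/P)M^{\varepsilon/2}\big).
\end{multline}
\end{theorem}

\begin{proof}
We take $u$ and $u^*$ to be positive integers. The function
$$
G(\tau,Z):=\psi(\tau,PZ)\,K(\tau,uPZ,u^*PZ)
$$
is a meromorphic Jacobi form of weight $2$ and index $T=t+P^2uu^*$, and $\ell\mid T$. It has no pole at a nonzero $\ell$-torsion point. For $(\lambda,\nu)\not\equiv(0,0)\pmod\ell$ put
$$
G_{\lambda,\nu}(\tau):=e\Big(\frac{T(\lambda^2\tau+\lambda\nu)}{\ell^2}\Big)\,G\Big(\tau,\frac{\lambda\tau+\nu}\ell\Big).
$$
Since $\ell\mid T$, this depends only on $(\lambda,\nu)$ modulo $\ell$. These functions are permuted by $\SLZ$, so their sum is a weakly holomorphic modular form of weight $2$ on $\SLZ$. By the residue theorem its constant term is zero. We compute this constant term.

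\subsubsection*{Case 1. $\lambda=0$}
The contribution is
$$
\frac i2\sum_{\nu=1}^{\ell-1}\psi_0\Big(\frac{P\nu}\ell\Big)\Big(\cot\frac{\pi uP\nu}\ell+\cot\frac{\pi u^*P\nu}\ell\Big).
$$
By Lemma \ref{lem:row} and \eqref{eq:cot} this equals $-\ell\,(R(u)+R(u^*)+O(W))$.

\subsubsection*{Case 2. $0<\lambda<\ell$}
Write $x=P\lambda/\ell=k+a/\ell$ with $0<a<\ell$. Then $v_k=\omega(a)$, and $a$ runs over $1,\dots,\ell-1$ as $\lambda$ does. Multiply a term $q^ny^r$ of $\psi$ by the term $(n_1,n_2)$ of \eqref{eq:kron}, and put
\begin{gather*}
U=Pu\lambda+n_2\ell,\qquad U^*=Pu^*\lambda+n_1\ell,\\
\rho=P(r+n_1u+n_2u^*)+\lambda T/\ell\in\Z.
\end{gather*}
Then $U\equiv au$, $U^*\equiv au^*\pmod \ell$ and $UU^*>0$. The resulting term of $G_{\lambda,\nu}$ is $\sgn(U)\,e(\nu\rho/\ell)$ times $q$ to the power
$$
n+n_1n_2+\frac{\lambda\rho}\ell=(n+rx+Mx^2)+\frac{UU^*}{\ell^2}.
$$
So only terms which are polar at $x$ contribute, and a term with exponent $-N/\ell^2$ contributes through the factorizations $N=UU^*$.

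Suppose that $\gcd(a,\ell)=1$. Then $\ell\mid\rho$ for every contribution. Also $N\equiv-Ma^2\pmod\ell$, so the congruence for $U^*$ follows from the one for $U$. The sum over $\nu$ is therefore $\ell\,\Delta(N;au)$. The vacuum terms of Lemma \ref{lem:polar} have $N=N_{a,j}$ with $j\ge0$, or $N=N_{\ell-a,j}$ with $j\ge1$. For the second kind we replace $a$ by $\ell-a$, which changes the sign of both $\omega$ and $\Delta$. Thus the vacuum terms give $\ell$ times the left side of \eqref{eq:rel}.

An extra term, taken modulo flow by $P$, is polar for at most $1+\ell/P$ values of $\lambda$, and it has $N\le M\ell^2$. Let $f=\gcd(a,\ell)$ and $\ell'=\ell/f$. Then $U/f$ divides $N/f^2\le M\ell'^2$ and lies in a given reduced class modulo $\ell'$. If $\ell'\le M$ there are $O(M^{\varepsilon/2})$ such divisors, by the divisor bound. If $\ell'>M$ there are at most $22$, by Theorem \ref{thm:len}. This gives the error term.
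\end{proof}

\begin{remark}
As a check, take the extremal elliptic genus $y^3+34+y^{-3}+O(q)$. Here $M=\frac52$, $P=2$, $\omega(a)=(-1)^a$ and $A_2=-A_1=18$. For $\ell=7$ and $u=u^*=1$, the left side of \eqref{eq:rel} is $-8-1-4-2-1-2=-18$, and $R(1)=-\frac{72}7+\frac97=-9$.
\end{remark}

\section{Light primaries for every period}\label{sec:main}

We now prove Theorem \ref{thm:main}. Since $c=6M+3$, it is enough to prove it with $M$ in place of $c$. Fix $0<\varepsilon<1$, normalize so that $\max|v_k|=1$, and suppose that
$$
W\le M^{1-\varepsilon}.
$$
We obtain a contradiction for large $M$. In Part 1 we assume $P\le M^{\varepsilon/2000}$ and allow any vacuum. In Part 2 we assume $P>M^{\varepsilon/2000}$ and the standard vacuum. Implied constants may depend on $\varepsilon$.

\subsection{Proof of Theorem \ref{thm:main} -- Part 1 -- Small periods}

Choose a prime $\ell\equiv1\pmod4$ with $M^{\varepsilon/20}\le\ell\le2M^{\varepsilon/20}$ and $\ell\nmid t$. This is possible because $t\le M^2$ has $O(1)$ prime factors of this size. Then $P\le\ell^{1/100}$.

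Let $\chi$ run over the odd characters modulo $\ell$. None of them is real, so for $1\le s\le2$ we have \cite[Theorem 11.4]{MV}
\begin{equation}\label{eq:L}
L(s,\chi)^{\pm1}\ll\log\ell,\qquad L'(s,\chi)\ll\log^2\ell.
\end{equation}
We also have
\begin{equation}\label{eq:Lcot}
L(1,\chi)=\frac\pi{2\ell}\sum_{n=1}^{\ell-1}\chi(n)\cot\frac{\pi n}\ell.
\end{equation}
We write $\Av$ for the average over odd $\chi$, and $\|F\|^2=\Av|F(\chi)|^2$. For $\alpha,\alpha'$ prime to $\ell$, the average $\Av\chi(\alpha)\cb(\alpha')$ is $\pm1$ if $\alpha\equiv\pm\alpha'\pmod\ell$, and it is $0$ otherwise.

\begin{lemma}\label{lem:hyp}
Let $0<a<\ell$, $\omega(a)\ne0$ and $J=M(1-a/\ell)$. Define
$$
C_a(\chi):=\sum_{f\mid\gcd(a,N_{a,0})}\ \sum_{h\mid a/f}\frac{\mu(h)}h\chi(fh).
$$
Then
\begin{multline*}
\sum_{|j|<J}\ \sum_{0<U\mid N_{a,j}}\cb(U)\\
=2J\Big(L(1,\cb)C_a(\cb)+\cb(-Ma^2)L(1,\chi)C_a(\chi)\Big)+O(\ell^3\sqrt M).
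\end{multline*}
\end{lemma}

\begin{proof}
We use the hyperbola method. Note that $N_{a,j}=a\ell(J-|j|)\le M\ell^2$. Put $\varrho(U)=\gcd(U,a)$ if this divides $N_{a,0}$, and $\varrho(U)=0$ otherwise. For $\ell\nmid U$, the number of $j$ with $U\mid N_{a,j}$ and $N_{a,j}\ge U^2$ is
$$
2\varrho(U)\Big(\frac JU-\min\Big(\frac JU,\frac U{a\ell}\Big)\Big)+O(1),
$$
and there is no error when $U>\ell\sqrt M$.

The function $\cb\varrho$ has period $a\ell$ and mean zero, so its partial sums are $O(\ell^3)$. The minimum has total variation $O(\sqrt M)$. Hence the divisors with $U^2\le N_{a,j}$ contribute $2J\sum_U\cb(U)\varrho(U)/U+O(\ell^3\sqrt M)$. Sorting by $f=\gcd(U,a)$ shows that this series is $L(1,\cb)C_a(\cb)$. For the remaining divisors we pass to the complementary divisor and use $N_{a,j}\equiv-Ma^2\pmod\ell$.
\end{proof}

Define $\Omega(n,f):=\omega(nf)$ if $Mn(\ell-nf)\in\Z$, and $\Omega(n,f):=0$ otherwise. This has period $P$ in each variable. Writing $a=\alpha hf$ we find that
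$$
\sum_{a=1}^{\ell-1}\omega(a)\Big(1-\frac a\ell\Big)\chi(a)C_a(\cb)=\sum_{\alpha\ge1}\beta(\alpha)\chi(\alpha)=:\mathcal B(\chi),
$$
where
$$
\beta(\alpha):=\sum_{h,f\ge1}\frac{\mu(h)}h\,\Omega(\alpha h,f)\Big(1-\frac{\alpha hf}\ell\Big)_+,\qquad x_+:=\max(x,0).
$$

We multiply \eqref{eq:rel} by $\cb(u)$ and sum over $u$. By \eqref{eq:cot} and \eqref{eq:Lcot},
$$
\sum_u\cb(u)s(gu,\ell)=\frac\ell{\pi^2}\chi(g)|L(1,\chi)|^2.
$$
The sum over $j$ in $R(u)$ is $O(\ell)$, since complete periods cancel. The total error is $O(\ell^4\sqrt M+\ell^2M^{1-\varepsilon/2})=O(M/\ell)$. On dividing by $4M$ we obtain
\begin{multline}\label{eq:B}
L(1,\cb)\mathcal B(\chi)+\cb(-M)L(1,\chi)\mathcal B(\cb)\\
=\frac{\ell\,|L(1,\chi)|^2}{2\pi^2M}\sum_{g\mid P}A_g\big(\chi(g)+\cb(-Mg)\big)+O(\ell^{-1}).
\end{multline}

Next we remove the largest part of $\beta$. Let $\Omega_0(n)$ be the mean of $\Omega(n,f)$ over $f$ modulo $P$. For a unit $\lambda$ modulo $P$ we have $\Omega(\lambda n,f/\lambda)=\Omega(n,f)$. So $\Omega_0(n)$ depends only on $\gcd(n,P)$, and the same is true of the bounded function
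$$
\gamma(n):=\sum_{h\ge1}\frac{\mu(h)}{h^2}\,\Omega_0(nh).
$$
Define
$$
\beta_0(\alpha):=\beta(\alpha)-\frac{\ell\,\gamma(\alpha)}{2\alpha},\qquad E(\chi):=\sum_{\alpha\ge1}\beta_0(\alpha)\chi(\alpha).
$$
Then $\mathcal B(\chi)-E(\chi)$ is $L(1,\chi)$ times a fixed linear combination of the $\chi(g)$ with $g\mid P$. Thus \eqref{eq:B} becomes
\begin{equation}\label{eq:E}
E(\chi)=-\cb(-M)\frac{L(1,\chi)}{L(1,\cb)}E(\cb)+L(1,\chi)D(\chi)+O(1),
\end{equation}
where $D(\chi)=\sum_nd_n\chi(n)$ has at most $2P$ terms and the $d_n$ do not depend on $\chi$. We may assume that these $n$ are distinct modulo $\ell$ up to sign.

\begin{lemma}\label{lem:small}
Let $F(\alpha):=\Av E(\chi)\cb(\alpha)$. For every arithmetic progression $I\subset(0,\ell)$ with difference $P$,
$$
\sum_{\alpha\in I}F(\alpha)\ll P^2\ell^{11/12}\log^4\ell.
$$
\end{lemma}

\begin{proof}
Splitting $f$ into classes modulo $P$ gives
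$$
\sum_{f\ge1}\Omega(n,f)\Big(1-\frac{nf}\ell\Big)_+-\frac{\ell\,\Omega_0(n)}{2n}\ll\min\Big(P,\frac\ell n\Big),
$$
so that $\beta_0(\alpha)\ll P\log\ell$. Let $Y=\ell^{2/3}$ and write $E=E_1+E_2$, where $E_1$ is the sum over $\alpha\le Y$. We use orthogonality for $\alpha<\ell$. For $\alpha\ge\ell$ we have $\beta(\alpha)=0$, and we use the P\'olya--Vinogradov inequality on each class modulo $P$. This gives
$$
\|E_1\|\ll P\ell^{1/3}\log\ell,\qquad\|E_2\|\ll P\ell^{1/2}\log\ell.
$$
Also, on each class modulo $P$, the function $\beta_0$ has total variation $O(\ell/Y)$ in the range $\alpha>Y$.

We multiply \eqref{eq:E} by $I(\cb):=\sum_{\alpha\in I}\cb(\alpha)$ and average. Since $\|I\|\ll\sqrt\ell$, the term $O(1)$ contributes $O(\sqrt\ell)$.

Consider the term containing $D$. By \eqref{eq:E} and \eqref{eq:L} we have $\|D\|\ll P\sqrt\ell\log^2\ell$, and so $\sum|d_n|\ll P^{3/2}\sqrt\ell\log^2\ell$. By \eqref{eq:Lcot}, $\Av\chi(n)L(1,\chi)I(\cb)\ll\log\ell$. So this term contributes $O(P^{3/2}\sqrt\ell\log^3\ell)$.

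In the remaining term the quotient of $L$-values has absolute value $1$, so $E_1$ contributes $O(P\ell^{5/6}\log\ell)$. For $E_2$ we replace $L(1,\cb)$ by $L(1+\ell^{-1/12},\cb)$. By \eqref{eq:L} this changes the quotient by $O(\ell^{-1/12}\log^3\ell)$, and the average by $O(P\ell^{11/12}\log^4\ell)$. By \eqref{eq:Lcot} and the Dirichlet series for $1/L$, the new quotient times $\cb(-M)$ has the form $\sum_nz_n\chi(n)$, with $n$ prime to $\ell$ and $\sum|z_n|\ll\ell^{1/12}\log\ell$.

For any finite progression $I'$ with difference $P$, the average $\Av\chi(n)I(\cb)I'(\cb)$ equals
$$
\#\{(\alpha,\alpha')\in I\times I':\alpha\alpha'\equiv n\}-\#\{(\alpha,\alpha')\in I\times I':\alpha\alpha'\equiv-n\}.
$$
This is $O(\sqrt\ell\log^2\ell)$, by completion and Weil's bound for Kloosterman sums \cite[Chapters 11 and 12]{IK}. By partial summation, the rest of the contribution of $E_2$ is
$$
\ll\ell^{1/12}\log\ell\cdot\frac{P\ell}Y\cdot\sqrt\ell\log^2\ell=P\ell^{11/12}\log^3\ell.
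$$
This proves the lemma.
\end{proof}

We now show that $F$ has a corner which contradicts Lemma \ref{lem:small}. For $0<\alpha<\ell$, orthogonality gives
$$
F(\alpha)=\beta(\alpha)-\beta(\ell-\alpha)-\frac12\sum_{n\in\Z}\frac{\gamma(\alpha+n\ell)}{\alpha/\ell+n},
$$
where the series is summed symmetrically. Choose a prime $p$ with $P<p<2P$, and then $\alpha_0$ with $|\omega(\alpha_0p)|=1$. On the class $\alpha\equiv\alpha_0\pmod P$ all the values of $\Omega$ and $\gamma$ in this formula are fixed. So on this class $F(\alpha)=F_1(\xi)+F_2(\xi)$ with $\xi=\alpha/\ell$, where $F_1$ comes from $\beta$ and $F_2$ from $\gamma$.

On $(0,\frac12)$ the function $F_2$ is smooth, with $F_2''(\xi)\ll\xi^{-3}$. The function $F_1$ is continuous and piecewise linear there, with corners only at the points $1/n$. Its slope jumps at $1/p$ by
$$
p\,\Omega(\alpha_0,p)-\Omega(\alpha_0p,1)=(p-1)\,\omega(\alpha_0p)=\pm(p-1).
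$$
Here we have used \eqref{eq:omega} and $p\nmid P$.

Let $c_1>0$ be a small absolute constant. Choose a multiple $d$ of $P$ such that $\sigma=d/\ell$ lies between $c_1/(2p^2)$ and $c_1/p^2$. Let
$$
I=\{\alpha\equiv\alpha_0\ (\mathrm{mod}\ P):\ |\alpha/\ell-1/p|\le\sigma/2\}.
$$
For $\alpha\in I$ consider $F(\alpha+d)-2F(\alpha)+F(\alpha-d)$. The contribution of $F_1$ has constant sign and absolute value at least $(p-1)\sigma/2$. That of $F_2$ is $O(\sigma^2p^3)=O(c_1p\sigma)$. So the sum of these second differences over $I$ has absolute value
$$
\gg p\sigma\cdot\frac{\sigma\ell}P\gg\frac\ell{P^4}.
$$
Lemma \ref{lem:small}, applied to $I$ and $I\pm d$, now gives $\ell^{1/12}\ll P^6\log^4\ell$. This is false for large $M$, since $P\le\ell^{1/100}$.

\subsection{Proof of Theorem \ref{thm:main} -- Part 2 -- Large periods}

Here $\kappa\to\infty$ as $M\to\infty$, and $t\le\kappa^{O(1)}$. We use repeatedly that a nonzero integer of size $\kappa^{O(1)}$ has $\kappa^{o(1)}$ divisors. Put $Y=\kappa^{1/10}$, and let $H$ be a large constant which will be chosen at the end. We shall compare \eqref{eq:rel} for two moduli of different sizes.

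\begin{lemma}\label{lem:gen}
For large $M$, each of the intervals $(1.1\kappa,1.2\kappa)$ and $(1.8\kappa,1.9\kappa)$ contains an integer $\ell$ prime to $t$ with the following properties, where $\kappa'=\ell-\kappa$.
\begin{enumerate}
\item[(a)] Let $x=g'/g$ or $x=Mgg'$, where $g,g'\mid P$. If $0<|n|,|n'|\le Y$ and $n'\equiv xn\pmod\ell$, then $n'=xn$.
\item[(b)] Let $D_1>0$ divide $\kappa$ or $\kappa'$, let $0<|D_2|\le Y$, and let $x\in\{1,-M\kappa^2\}$. If $D_1D_2\equiv x\pmod\ell$, then $D_1D_2=x=1$.
\item[(c)] Let $x=\kappa$ or $x=1/(M\kappa)$, and let $1\le h\le H$. Then every integer congruent to $hx$ modulo $\ell$ has absolute value at least $\ell/\sqrt M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to a subinterval, of length $\gg_H\kappa$, on which $\kappa/\ell$ stays at a distance $\gg_H1$ from all fractions with denominator at most $H$. On it (c) holds for $x=\kappa$. It contains $\kappa^{1-o(1)}$ integers prime to $t$. We show that almost all of them have the other properties.

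If (a) fails, then $\ell$ divides the numerator of one of $\kappa^{1/5+o(1)}$ nonzero numbers $n'-xn$.

Suppose that (b) fails. If $D_1\mid\kappa$ or $D_1\le\sqrt\kappa$, then $\ell$ divides the nonzero integer $2(D_1D_2-x)$. Otherwise $n=\kappa'/D_1<\sqrt\kappa$, and $\ell$ divides $2(\kappa D_2+nx)$. This is nonzero because $n<\kappa|D_2|<M\kappa^2$. In all there are $O(\kappa^{3/5})$ such integers. So (a) and (b) exclude at most $\kappa^{3/5+o(1)}$ values of $\ell$.

Suppose that (c) fails for $x=1/(M\kappa)=2/b$. Then
$$
bn-2h=\ell n'\ne0
$$
for some integers $n$, $n'$ with $|n|<\ell/\sqrt M$.

\subsubsection*{Case 1. $M\ge\sqrt\kappa$}
There are $O_H(\kappa^{3/4})$ numbers $bn-2h$, and they exclude at most $\kappa^{3/4+o(1)}$ values of $\ell$.

\subsubsection*{Case 2. $M<\sqrt\kappa$}
Let $\bar\ell$ be the inverse of $\ell$ modulo $b$. Then $n'\equiv-2h\bar\ell\pmod b$, so $2h\bar\ell/b$ lies within $2/\sqrt M$ of an integer. Now $b\le2\kappa^{3/2}$. For each fixed $j\neq0$, the sum of $e(j\bar\ell/b)$ over our values of $\ell$ is therefore at most $\kappa^{3/4+o(1)}$. This is the bound for incomplete Kloosterman sums \cite[Chapters 11 and 12]{IK}, after M\"obius inversion at the primes which divide $t$ but not $b$. By Weyl's criterion, the proportion of excluded $\ell$ tends to $0$.
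\end{proof}

Let $\ell$ be as in Lemma \ref{lem:gen}. Since the vacuum is standard, the only $a\in(0,\ell)$ with $\omega(a)\ne0$ are $\kappa$ and $\kappa'$. Both are prime to $\ell$, and $\omega(\kappa)=-\omega(\kappa')=\pm1$. So Theorem \ref{thm:rel} gives
\begin{equation}\label{eq:one}
\pm\sum_{N\in\mathcal S}\Delta(N;\kappa u)=R(u)+R(-M/u)+o(M),
\end{equation}
where $\mathcal S$ is the multiset of the positive numbers $N_{\kappa,j}$ and $N_{\kappa',j}$, $j\in\Z$. It has $2M+O(1)$ elements.

We first bound $A:=\max|A_g|$. For a positive fraction $x=x_1/x_2$ in lowest terms put $\langle x\rangle=1/(x_1x_2)$. For $x$ as in (a) we claim that
\begin{equation}\label{eq:ded}
s(x,\ell)=\frac\ell{12}\langle x\rangle+O(\ell Y^{-1/2}).
\end{equation}
Indeed, $\cot(\pi n/\ell)=\ell/(\pi n)+O(1)$ for $0<|n|<\ell/2$, so \eqref{eq:cot} gives
$$
s(x,\ell)=\frac\ell{4\pi^2}\sum_{\substack{0<|n|,|n'|<\ell/2\\n'\equiv xn}}\frac1{nn'}+O(\log\ell).
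$$
By Cauchy's inequality the terms with $\max(|n|,|n'|)>Y$ sum to $O(Y^{-1/2})$. By (a) the others sum to $\frac{\pi^2}3\langle x\rangle+O(1/Y)$. This proves \eqref{eq:ded}.

For $g\mid P$ define
$$
\Lambda_g:=\sum_{g'\mid P}A_{g'}\big(\langle g'/g\rangle-\langle Mgg'\rangle\big).
$$
This number does not depend on $\ell$. By \eqref{eq:ded}, the Dedekind sums in $R(1/g)+R(-Mg)$ contribute
\begin{equation}\label{eq:Lam}
\frac\ell6\Lambda_g+O\big(A\kappa^{19/20+o(1)}\big).
\end{equation}
All the other terms of \eqref{eq:one} are $O(M\kappa^{o(1)})$. Hence
\begin{equation}\label{eq:up}
\Lambda_g\ll M\kappa^{-1+o(1)}+A\kappa^{-1/20+o(1)}.
\end{equation}

For the opposite direction put $A'_g=A_g$ and $A'_{1/(Mg)}=-A_g$. The indices are distinct because $M>1$. Then
$$
\sum_gA_g\Lambda_g=\frac12\sum_{x,x'}A'_xA'_{x'}\langle x/x'\rangle.
$$
We have $\langle x\rangle=\prod_{p\mid t}p^{-|\mathrm{ord}_px|}$ for the fractions which occur here, and the Poisson kernel satisfies
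$$
\sum_{n\in\Z}p^{-|n|}e(n\theta)\ge\frac{p-1}{p+1}\ge\frac13.
$$
By Parseval's identity,
$$
\sum_gA_g\Lambda_g\ge\Big(\prod_{p\mid t}\frac13\Big)\sum_gA_g^2\ge\kappa^{-o(1)}A^2.
$$
So $A\le\kappa^{o(1)}\max|\Lambda_g|$, and \eqref{eq:up} gives $A\le M\kappa^{-1+o(1)}$. Thus the error in \eqref{eq:Lam} is $o(M)$.

Now we take $u=1/\kappa$ in \eqref{eq:one}. In the two sums over $j$ in $R(u)+R(-M/u)$, the arguments run through progressions modulo $\ell$ with differences $-\kappa$ and $1/(M\kappa)$. By (c) and the Erd\H os--Tur\'an inequality, these sums are $O(M/H+\sqrt M\log H)$, with an absolute constant.

On the left side, the divisor $U=1$ contributes $2M+O(1)$. Consider any other factorization $N_{a,j}=UU^*$ with $U\equiv1\pmod\ell$. Then $U^*\equiv-M\kappa^2\pmod\ell$. Let $D$ be the factor of smaller absolute value. Since $|D|\le\ell\sqrt M$, there are $O(\sqrt M)$ possibilities for $D$. Write $D=D_1D_2$ with $D_1=\gcd(D,a)$. By (b) we have $|D_2|>Y$. The number of $j$ with $D\mid N_{a,j}$ is $O(1+M/|D_2|)$. For given $D_1$, the integer $D_2$ lies in one of two classes modulo $\ell$. So the number of these factorizations is
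$$
\ll\sqrt M+M\kappa^{o(1)}\Big(\frac1Y+\frac{\log\kappa}\ell\Big)=o(M).
$$

Putting this together we find that
$$
\frac\ell6|\Lambda_\kappa|=2M+O(M/H)+o(M).
$$
This holds for two values of $\ell$ whose ratio is at least $\frac32$, and $\Lambda_\kappa$ is the same for both. This is impossible when $H$ and then $M$ are large. The proof of Theorem \ref{thm:main} is complete.

\section{Elliptic genera with one modulus}\label{sec:ex}

In this section we prove Theorem \ref{thm:ex}. Here $M=p/2$, and \eqref{eq:phip} says that $\psi=\psi_1|V_p+12\,C$, where $V_p$ is the Hecke operator of Eichler and Zagier \cite[\S4]{EZ} in weight $1$, and
$$
C:=\frac{\eta^3\,\vartheta((m-1)z)\,\vartheta(2mz)}{\vartheta(mz)\,\vartheta(pz)\,\vartheta(z)}.
$$
Hecke operators were used to produce prescribed polar parts in \cite{Wi}, and they were applied to mock Jacobi forms in \cite{DMZ}. We apply $V_p$ to the generating function of the primaries. This creates new poles, which $C$ removes without adding any polar terms.

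\subsection{Proof of Theorem \ref{thm:ex} -- Part 1 -- Cancelling the poles}

Both $\psi_1|V_p$ and $C$ have weight $1$ and index $p/2$ on $\SLZ$, and both change sign under $z\mapsto z+1$. Hence $\psi|[1,0]=\psi|[0,1]=-\psi$. Their poles are simple and lie in $\frac1p(\Z+\tau\Z)$.

At $z=1/p$ the only singular term of $\psi_1|V_p$ is $\psi_1(p\tau,pz)$. Its residue is $12/(2\pi ip)$, because $\phi_{0,1}(\tau,0)=12$. Since
$$
\vartheta\Big(\frac{m-1}p\Big)=\vartheta\Big(\frac mp\Big),\qquad\vartheta\Big(\frac{2m}p\Big)=-\vartheta\Big(\frac1p\Big),
$$
the residue of $C$ is $-1/(2\pi ip)$. So $\psi$ is regular at $z=1/p$. As $\SLZ$ is transitive on the nonzero $p$-torsion points, $\psi$ has poles only in $\Z+\tau\Z$. Therefore $\phi$ is holomorphic.

By \eqref{eq:phip}, $\phi$ is a power series in $q$ with coefficients in $\Z(\!(y^{1/2})\!)$. So it is a weak Jacobi form with integer coefficients. The $q^0$-terms of $\psi_1|V_p$ and $C$ are
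$$
\frac{y^p+10+y^{-p}}{y^{-p/2}-y^{p/2}}+\frac{y+10+y^{-1}}{y^{-1/2}-y^{1/2}}
\quad\text{and}\quad
\frac1{y^{-1/2}-y^{1/2}}-\frac1{y^{-p/2}-y^{p/2}},
$$
and \eqref{eq:row} follows. Define
$$
\Sigma:=\sum_{k\in\Z}(-1)^k\big(X_k+22S_{k,0}+S_{k,1}+S_{k,-1}-S_{k,m-1}-S_{k,1-m}\big).
$$
This series has the same elliptic transformation law and the same $q^0$-term as $\psi$. The residues of both at $z=0$ are independent of $\tau$. Hence $\psi-\Sigma$ is entire in $z$, and all its spectral flows are $O(q)$. So it is a sum of long terms, and we have the expansion \eqref{eq:dec}.

\subsection{Proof of Theorem \ref{thm:ex} -- Part 2 -- Checking the polar terms}

We must show that $\psi-\Sigma$ has no light terms. A light long term is polar on an open interval of $x$. By spectral flow and oddness, it is enough to show that $\psi$ and $\Sigma$ have the same polar part at each irrational $x\in(0,\frac12)$.

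We start with $\Sigma$. By the proof of Lemma \ref{lem:polar}, the only terms that can be polar in $(0,1)$ are $X_0$, $S_{0,1-m}$, $S_{1,m-1}$, $S_{0,-1}$ and $S_{1,1}$. The last is polar only for $x>1-1/p$. We have
$$
X_0-S_{0,1-m}+S_{1,m-1}=y^{-M},\qquad S_{0,-1}=y^{-1/2}+S_{0,0}.
$$
So the polar part of $\Sigma$ is $y^{-M}$, together with $y^{-1/2}$ if $x<1/p$.

Next consider $\psi_1$, which has index $\frac12$. As in Part 1, the difference $\psi_1-\sum(-1)^k(X_k+10S_{k,0})$ is a sum of long terms. Each can be flowed to $q^ny^{1/2}$ with $n\ge1$, so none is light. By Lemma \ref{lem:polar}, the polar part of $\psi_1$ on $(k,k+1)$ is
$$
(-1)^kq^{k(k+1)/2}y^{-k-1/2}.
$$
Hence $\psi_1(p\tau,pz)$ contributes $y^{-M}$. In the sum over $j$ in \eqref{eq:phip} we must take $k=\lfloor px\rfloor<p/2$. This term survives the summation only if $p\mid k(k+1)$, that is, only if $k=0$. So $\psi_1|V_p$ has the same polar part as $\Sigma$.

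It remains to show that $C$ has no polar terms. Put $x_1=mx$ and $x_2=(m-1)x$. By \eqref{eq:ordtheta}, the least exponent of $C$ at $x$ is
$$
\tfrac18+B(x_2)+B(2x_1)-B(x_1)-B(x_1+x_2)-B(x_1-x_2).
$$
This expression is even and has period $1$ in each of $x_1$ and $x_2$, so we may assume that $0\le x_1,x_2\le\frac12$. Since $B(\xi)=\frac18-\frac12(|\xi|-\xi^2)$ for $|\xi|\le1$, it equals
$$
\tfrac12\big(|x_1-x_2|+(x_1-x_2)(x_1+x_2)\big)\ge0.
$$
Thus there are no light long terms, and $W(\phi)=2(m-1)+2=c/3$. This proves Theorem \ref{thm:ex}.

\begin{remark}
The construction also works for $p=3$. Then the light short terms cancel, and we recover the extremal elliptic genus $y^2+22+y^{-2}+O(q)$.
\end{remark}

\section{Concluding Remarks}\label{sec:end}

We have not computed the constant in Corollary \ref{cor:pure}, and our proof would give a very large value. A complete list of the pure elliptic genera would be of interest. We also do not know whether Theorem \ref{thm:main} holds when $\kappa>c^\delta$ and the $v_k$ are arbitrary.

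In \cite[Eq.~(6.11)]{GGKMO} it is conjectured that, for integral charges, there is always a non-vacuum primary with
$$
h<\frac c{24}+\frac{3Q^2}{2c}-\frac18+O(c^{-1/2}).
$$
The threshold \eqref{eq:thr} has the same form, with $9Q^2/(2c(c-3))$ in place of the error term. The two agree for $Q\ll c^{3/4}$. We have no control over $Q$, so we do not prove this conjecture.

Finally, Theorem \ref{thm:ex} produces elliptic genera and not conformal field theories. Whether any of them is realized by a theory with large $c$ is open.

\end{document}
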